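\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{{\cal L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Weak Localization in Chaotic Cavities:\\
The Exact Line Shape and Scattering-Matrix Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the full probability distribution of the scattering matrix of a chaotic cavity throughout the magnetic-field crossover from the orthogonal to the unitary ensemble, for any number of ideal channels. The density is a product of two determinants. It gives the weak-localization line shape in closed form, together with a parameter-free bound on the sharpness of the peak which a triangular line shape violates. We also obtain the conductance distribution for single-mode leads at arbitrary field.
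\end{abstract}

\maketitle

How does quantum transport through a chaotic cavity change as a magnetic field $B$ destroys time-reversal symmetry? The two ends of this crossover are well understood. With ideal leads, the scattering matrix $S$ belongs to the circular orthogonal ensemble (COE) at $B=0$ and to the circular unitary ensemble (CUE) at large $B$ \cite{circ,review}. The weak-localization (WL) peak is traced out in between. Semiclassical theory predicts a Lorentzian peak for chaotic dynamics and a cusp for integrable dynamics \cite{BJS}. Chang, Baranger, Pfeiffer, and West \cite{Chang} observed this contrast between stadia and circles, the circles remaining linear down to about $0.09B_{1/2}$, with $B_{1/2}$ the half width of the peak. Such experiments have few channels, however, and the Lorentzian is then only an approximation.

In this Letter we solve the random-matrix theory of the crossover at fixed energy. {\it We obtain the entire distribution of $S$, for every field and every number $N$ of channels.} The solution also covers symmetry breaking of finite rank and arbitrary strength, such as that produced by a few microwave circulators. The exact WL line shape follows as a quadratic expression in four one-dimensional integrals.

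We draw two further consequences. (1) We bound the sharpness of the peak in terms of its own half width, uniformly in $N$. This turns the comparison of line shapes into a test without fitting parameters. (2) We find the distribution of the conductance for single-mode leads across the whole peak.

Earlier exact work has dealt with particular averages and marginals. Pluha\v{r} et al. \cite{Pluhar} used supersymmetry to express the mean conductance as a threefold integral, which they found to be nearly Lorentzian. Frahm \cite{Frahm} treated the conductance autocorrelation, and Heusler et al. \cite{Heusler} derived the $1/N$ expansion of the mean from classical trajectories. Recently Gluth, Aldabag, and Guhr \cite{Gluth} studied how symmetry breaking affects the distributions of individual off-diagonal elements of $S$ and of cross sections. Joint distributions are available when $S$ itself is assumed to perform a Brownian motion \cite{Brownian}. That is a different ensemble, in which WL decays exponentially in a fictitious time that must be related to $B$ separately. To our knowledge, the joint distribution of $S$ has not been found when the symmetry is broken inside the cavity.

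We use the standard stub model of the crossover \cite{stub}.
{\it Cavity:} Two ideal leads carry $N=N_1+N_2\ge2$ channels. A closed stub carries $L$ further channels and has a fixed unitary reflection matrix $R$. Then
\begin{equation}
S=r_0+t^TR(1-rR)^{-1}t,\qquad
{\cal U}=\begin{pmatrix}r_0&t^T\\ t&r\end{pmatrix}\in{\rm COE}(N+L).
\label{model}
\end{equation}
{\it Invariants:} Any unitary $N\times N$ matrix can be written as $US_0U^T$ with $U$ unitary. Here $S_0$ is a direct sum of $n=\lfloor N/2\rfloor$ plane rotations by angles $\phi_j/2\in[0,\pi/2]$, with an extra entry 1 for odd $N$ \cite{Wigner}. The numbers $e^{\pm\ii\phi_j}$ are eigenvalues of $SS^*$, where $*$ is complex conjugation. The ensemble (\ref{model}) is invariant under $S\to USU^T$. Hence $U$ may be taken Haar distributed and independent of $S_0$, and only the law of the $\phi_j$ is needed. For a unitary matrix of any size we put
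\begin{equation}
x_j=\sin^2\frac{\phi_j}{2},\qquad c_j=\cot\frac{\phi_j}{2},\qquad
Z_S(\lambda,\mu)=\prod_j\frac{c_j^2+\lambda^2}{c_j^2+\mu^2}
=\prod_j\frac{1+(\lambda^2-1)x_j}{1+(\mu^2-1)x_j}.
\end{equation}
The nonzero singular values of $S-S^T$ are the nonzero $2\sqrt{x_j}$, each taken twice.
{\it Field:} The stub will enter only through $Z\equiv Z_R$. A uniform field is described by $R=e^{B{\cal A}}$ with ${\cal A}$ real and antisymmetric, in the limit $L\to\infty$, $\|{\cal A}\|\to0$ at fixed $s=2B^2\Tr{\cal A}{\cal A}^T$. In this limit
\begin{equation}
Z=e^{-s(\mu^2-\lambda^2)/4}.
\label{gauss}
\end{equation}

Our main result is expressed through Legendre functions $P_\ell$ and $Q_\ell$. The index $\ell$ always runs over $1,3,\dots,2n-1$. Define
\begin{gather}
\tau_\ell=\frac{N!\,(N-1)!}{(N+\ell)!\,(N-1-\ell)!},\qquad
K_N(\eta,\mu)=\frac{N2^N}{(\eta+\mu)^{N+1}}\,P_N\!\left(\frac{1+\eta\mu}{\eta+\mu}\right),\\
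A_\ell(\eta)=(2\ell+1)\tau_\ell\int_0^1\!d\lambda\int_1^\infty\!d\mu\;
\lambda P_\ell(\lambda)\,K_N(\eta,\mu)\,\frac{1-Z(\lambda,\mu)}{\mu^2-\lambda^2}.
\label{A}
\end{gather}
{\it For any stub with ${\rm rank}(R-R^T)\ge2n$, and for a uniform field with $s>0$, the joint density of the $c_j$ on $(0,\infty)^n$ is}
\begin{equation}
{\cal P}(c_1,\dots,c_n)=\frac1{n!}\,\det\big[\im P_\ell(\ii c_j)\big]\,
\det\Big[-\frac2\pi\im A_\ell(\ii c_j)\Big].
\label{main}
\end{equation}
{\it In a uniform field the mean conductance per spin is}
\begin{gather}
\langle G\rangle=\frac{e^2}{h}\,\frac{N_1N_2}{N}\left[1-\frac{W(s)}{N^2-1}\right],
\label{G}\\
\begin{split}
W(s)={}&N(N-1)\big(I_{N-1}+J_{N+1}-NI_{N-1}J_{N+1}-2sI_NJ_N\big)\\
&+N^2s\,(2I_N-I_{N-1})(2J_N-J_{N+1}),
\end{split}
\label{W}
\end{gather}
{\it where}
\begin{equation}
I_m=\int_0^1p^m e^{-sp(1-p)}\,dp,\qquad J_m=\int_1^\infty q^{-m}e^{-sq(q-1)}\,dq .
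\end{equation}

The idea of the derivation is that a cavity with very many open channels simply inherits the angles $\phi_j$ of the stub. We start there and close the channels one at a time. Each closing turns out to act on determinants through the Legendre operator
\begin{equation}
\cL=\partial_\xi(\xi^2-1)\partial_\xi,\qquad D_k=1-\frac{\cL}{k(k-1)} .
\end{equation}
Determinantal forms are similarly preserved by products with real antisymmetric matrices \cite{KFI}.

{\it Closing one channel:} Terminating the last channel of $S\in U(k)$ by a mirror gives the matrix $S'\in U(k-1)$ with elements $S'_{ab}=S_{ab}+S_{ak}S_{kb}/(1-S_{kk})$. For odd functions $g_1,\dots,g_n$ with $2n\le k$, write
\begin{equation}
[g_1,\dots,g_n]_S=\frac{\det[g_i(\ii c_j)]}{\det[P_{2i-1}(\ii c_j)]},
\end{equation}
where $i,j=1,\dots,\lfloor k/2\rfloor$ and $g_i\equiv P_{2i-1}$ for $i>n$. Let $2n<k$, and let the $g_i$ be smooth on the imaginary axis, with $g$, $\xi g'$, $\xi^2g''=O(\xi^{k-2})$. We claim that for $S=US_0U^T$ and almost every $S_0$, the Haar average over $U$ is
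\begin{equation}
\big\langle[D_kg_1,\dots,D_kg_n]_{S'}\big\rangle
=[g_1,\dots,g_n]_{S}\;\prod_\ell\Big(1-\frac{\ell(\ell+1)}{k(k-1)}\Big).
\label{step}
\end{equation}
Since $\cL P_\ell=\ell(\ell+1)P_\ell$, it suffices to treat $n=\lfloor(k-1)/2\rfloor$. The proof has four steps, in which ``const'' depends only on $k$.

(i) The difference $S-(S'\oplus1)$ has rank one. Thus $S=\rho(\sigma)(S'\oplus1)$, where $\sigma$ is the last column of $S$, and $\rho(\sigma)$ is the unique unitary matrix with that last column for which $\rho-1$ has rank one. Under Haar measure, $\sigma$ and $S'$ are independent and uniform. This is the projection used by Neretin and Olshanski in harmonic analysis on $U(\infty)$ \cite{Neretin}.

Label an irreducible representation $\pi_\alpha$ of $U(k)$ by integers $a_1>\dots>a_k$, so that its character is $\chi_\alpha=\det[z_j^{a_i}]/\det[z_j^{k-i}]$. Its restriction to $U(k-1)$ contains once each $\beta=(b_i)$ that interlaces with it, $a_i>b_i\ge a_{i+1}$. The average of $\pi_\alpha(\rho(\sigma))$ over $\sigma$ commutes with $U(k-1)$. By Schur's lemma it acts on the component $\beta$ as a number $\kappa_{\alpha\beta}$. For linear combinations $\Phi_\alpha$ and $\Phi_\beta$ of matrix elements of the two representations we therefore have
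\begin{equation}
\int dS\,\Phi_\alpha(S)\,\Phi_\beta(S')^*
=\kappa_{\alpha\beta}\int dS'\,\Phi_\alpha(S'\oplus1)\,\Phi_\beta(S')^* ,
\label{schur}
\end{equation}
with $\kappa_{\alpha\beta}=0$ for pairs that do not interlace.

(ii) We find $\kappa_{\alpha\beta}$ by inserting ordinary characters in Eq.~(\ref{schur}). Put $\xi=(z+1)/(z-1)$ and
\begin{equation}
u^k_a(\xi)=(\xi+1)^a(\xi-1)^{k-1-a}=z^a(\xi-1)^{k-1}.
\end{equation}
Then $\chi_\alpha={\rm const}\,\det[u^k_{a_i}(\xi_j)]/\Delta(\xi)$, with $\Delta$ the Vandermonde determinant. Differentiation gives
\begin{align}
\partial_\xi u^k_a&=a\,u^{k-1}_{a-1}+(k-1-a)\,u^{k-1}_a,\label{d1}\\
\tfrac12k(k-1)D_ku^k_a&=a^2u^{k-1}_{a-1}-(k-1-a)^2u^{k-1}_a.\label{d2}
\end{align}
An expansion of a function $g$ in the $u^k_a$ is a Fourier series in $z$, with coefficients proportional to $\int g\,d\xi/[(\xi^2-1)u^k_a]$ along the imaginary axis. Integration by parts produces no boundary terms for the functions used here, so Eqs.~(\ref{d1}) and (\ref{d2}) may be applied term by term.

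The anti-Hermitian matrix $(S'+1)/(S'-1)$ is the upper left corner of $(S+1)/(S-1)$. For a unitarily invariant matrix with given eigenvalues $\xi_j$, the eigenvalues $\xi_j'$ of the corner interlace with them and have density ${\rm const}\,\Delta(\xi')/\Delta(\xi)$ \cite{Bary}. The conditional mean of $\chi_\beta(S')$ is thus ${\rm const}/\Delta(\xi)$ times a $k\times k$ determinant. Its rows are antiderivatives of the $u^{k-1}_{b_i}$, followed by a row of ones. Expand the antiderivative of $u^{k-1}_b$ as $\sum_a\gamma_{ba}u^k_a$. By Eq.~(\ref{d1}),
\begin{equation}
(j+1)\gamma_{b,j+1}+(k-1-j)\gamma_{bj}=\delta_{bj}.
\label{rec1}
\end{equation}

This recursion decouples into three zones, $a<0$, $0\le a<k$, and $a\ge k$. The corresponding zones of $b$ are $b<0$, $0\le b<k-1$, and $b\ge k-1$. Choose nonzero real numbers $w_a$ with $(j+1)w_{j+1}+(k-1-j)w_j=0$ for $j\ne-1,k-1$. In the middle zone take $w_a=(-1)^a\binom{k-1}{a}$, which are the coefficients of a constant function. Normalize the outer zones so that $w_{k-1-a}=(-1)^{k-1}w_a$ for all $a$. Set $v_b=(b+1)w_{b+1}$ for $b\ge0$ and $v_b=-(k-1-b)w_b$ for $b<0$. Then $v_{k-2-b}=(-1)^kv_b$, and up to the constant of integration the solution of Eq.~(\ref{rec1}) is
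\begin{equation}
\gamma_{ba}=\frac{w_a}{v_b}\,\theta_{ba},\qquad
\theta_{ba}=\begin{cases}1,&a>b\ge0,\ \text{$a$ and $b$ in the same zone},\\
-1,&a\le b<0,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

The coefficient of $\chi_\alpha$ in the conditional mean is therefore ${\rm const}\,(\prod w_{a_i}/\prod v_{b_i})\det[\theta_{b_ia_j}]$, where the determinant has an extra last row equal to the indicator of the middle zone. It vanishes unless $\alpha$ and $\beta$ interlace and have equally many entries in each outer zone. Call such a pair linked. For a linked pair the three zones give triangular blocks. The sign of the block with $b<0$ is cancelled by moving the extra row past that block, so the determinant is 1. Hence
\begin{equation}
\kappa_{\alpha\beta}={\rm const}\,\prod_iw_{a_i}\Big/\prod_iv_{b_i}
\label{kappa}
\end{equation}
for linked pairs, and $\kappa_{\alpha\beta}=0$ otherwise. The constant is real, because $\kappa=1$ for the trivial representations.

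(iii) We next insert twisted characters in Eq.~(\ref{schur}). We use the twisted Weyl character formula \cite{Jantzen} in the following form. The square-integrable functions on $U(k)$ that are invariant under $S\to USU^T$ have an orthonormal basis $\psi_\alpha$, labeled by the self-dual $\alpha$, those with $a_i+a_{k+1-i}=k-1$. Each $\psi_\alpha$ is a linear combination of matrix elements of $\pi_\alpha$. With $l_i=a_i-(k-1)/2$ and $i,j\le\lfloor k/2\rfloor$, it equals $\det[\cos l_i\phi_j]$ for even $k$ and $\det[\sin l_i\phi_j]$ for odd $k$, divided by the same determinant for the trivial representation. In our notation,
\begin{equation}
\psi_\alpha(S)={\rm const}\,[e^k_{a_1},\dots,e^k_{a_{\lfloor k/2\rfloor}}]_S,\qquad
e^k_a(\xi)=u^k_a(\xi)-u^k_a(-\xi).
\end{equation}

To evaluate this at $S'\oplus1$, subtract from each row the next one and use $e^k_{b+1}-e^k_b=2e^{k-1}_b$. For odd $k$ the last row has the same form because $e^k_{(k-1)/2}=0$. For even $k$ the new angle $\phi=0$ supplies a column of ones, along which we expand. In both cases $\psi_\alpha(S'\oplus1)=\sum_\beta\psi_\beta(S')$, summed over the self-dual $\beta$ that interlace with $\alpha$. Equation (\ref{schur}) now gives, in the mean-square sense,
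\begin{equation}
\langle\psi_\beta(S')\rangle=\sum_\alpha\kappa_{\alpha\beta}\,\psi_\alpha(S).
\label{tw}
\end{equation}
For self-dual labels the factors in Eq.~(\ref{kappa}) pair up into squares, apart from one fixed central factor. By the same triangularity as before,
\begin{equation}
\kappa_{\alpha\beta}={\rm const}\,\det[\gamma^2_{b_ia_j}],\qquad b_i>\tfrac{k-2}{2},\quad a_j>\tfrac{k-1}{2}.
\label{square}
\end{equation}
For even $k$ this determinant has an extra last row, equal to $w_a^2$ in the middle zone and to zero outside it.

(iv) Expand $g=\sum_{a>(k-1)/2}\hat g_ae^k_a$ and $\frac12k(k-1)D_kg=\sum_{b>(k-2)/2}d_be^{k-1}_b$. Equation (\ref{d2}) gives
\begin{equation}
(b+1)^2\hat g_{b+1}-(k-1-b)^2\hat g_b=d_b ,
\end{equation}
with $\hat g_{(k-1)/2}=0$ for odd $k$. The coefficients are the squares of those in Eq.~(\ref{rec1}), and the solution is $\hat g_a=\sum_bd_b\gamma^2_{ba}$. For even $k$ one may add a multiple of the extra row of Eq.~(\ref{square}), which represents the zero mode $P_{k-1}$ of $D_k$. Now expand $[D_kg_1,\dots,D_kg_n]_{S'}$ in the $\psi_\beta$ and apply Eqs.~(\ref{tw}) and (\ref{square}). For each $\alpha$ the sum over $\beta$ is finite. By the Cauchy--Binet formula it is a constant times the coefficient of $\psi_\alpha$ in $[g_1,\dots,g_n]_S$. The choice $g_i=P_{2i-1}$ fixes the constant and completes the proof of Eq.~(\ref{step}).

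{\it Closing many channels:} We apply Eq.~(\ref{step}) to superpositions of the functions $f_\mu(\xi)=\xi/(\mu^2-\xi^2)$, $\mu\ge1$. At the points $\ii c_j$ of a matrix $F\in U(M)$, the function $f_\mu$ coincides with $f_\mu(\xi)[1-Z_F(\xi,\mu)]$, which is an odd polynomial of degree less than $M$. Expanding it in Legendre polynomials gives
\begin{equation}
[f_{\mu_1},\dots,f_{\mu_n}]_F=\det[h^F_\ell(\mu_i)],\qquad
h^F_\ell(\mu)=(2\ell+1)\int_0^1\lambda P_\ell(\lambda)\,\frac{1-Z_F(\lambda,\mu)}{\mu^2-\lambda^2}\,d\lambda .
\label{h}
\end{equation}
The last fraction lies between 0 and $\sum_jx_j$, is continuous in all its variables, and is uniformly $O(\mu^{-2})$. The map $S\to S'$ is continuous except where $S_{kk}=1$, which has probability zero for every $S_0$. For these test functions both sides of Eq.~(\ref{step}) are thus continuous in $S_0$, and it holds for every $S_0$.

One checks directly that $\cL_\xi f_\mu=\cL_\mu f_\mu$. We may therefore invert $D_k$ in the variable $\mu$, using its Green function on $[1,\infty)$,
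\begin{equation}
\Gamma_k(\eta,\mu)=k(k-1)\,P_{k-1}(\min\{\eta,\mu\})\,Q_{k-1}(\max\{\eta,\mu\}),
\end{equation}
which is positive and has unit integral. Let $F$ have any distribution invariant under $F\to UFU^T$, and let $S$ result from closing all but $N$ of its channels. Each closing preserves the invariance, so Eq.~(\ref{step}) can be iterated. For $\eta_i\ge1$,
\begin{equation}
\big\langle\det[h^S_\ell(\eta_i)]\big\rangle
=\big\langle\det[\tau_\ell^{(M)}(\Gamma_{N+1}\cdots\Gamma_Mh^F_\ell)(\eta_i)]\big\rangle,\qquad
\tau^{(M)}_\ell=\prod_{k=N+1}^M\frac{(k-1-\ell)(k+\ell)}{k(k-1)} .
\label{iter}
\end{equation}

We take for $F$ the matrix (\ref{model}) with $M$ open channels. Closing a channel of a COE matrix yields a COE matrix \cite{Brouwer}, and this operation commutes with attaching the stub. Thus $S$ has the distribution (\ref{model}) for every $M$, and we may let $M\to\infty$ at fixed $R$. The product $\tau_\ell^{(M)}$ telescopes and tends to $\tau_\ell$. Next,
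\begin{equation}
F-F^T=\Theta^T(R-R^T)\Theta,\qquad \Theta=(1-rR^T)^{-1}t .
\label{anti}
\end{equation}
Since $\langle\Tr rr^\dagger\rangle=L(L+1)/(M+L+1)\to0$, we have $\Theta\Theta^\dagger\to1$ in probability. At most $L/2$ of the $x_j$ of $F$ are nonzero, and they tend to those of $R$. So $h^F_\ell$ stays bounded and tends to $h^R_\ell$ in probability, uniformly in $\mu$.

For the product of Green functions, note that $\cL_\mu$ is the radial Laplacian of the hyperbolic plane, with $\mu=\cosh d$ and $d$ the distance. By Laplace's integral for $P_k$, the kernel $K_k$ represents convolution with the probability density $k2^k(1+\cosh d)^{-k-1}/2\pi$. The identity
\begin{equation}
\cL(1+\mu)^{-k}=k(k-1)(1+\mu)^{-k}-2k^2(1+\mu)^{-k-1}
\label{power}
\end{equation}
shows that $D_kK_{k-1}=K_k$, and so $K_N=\Gamma_{N+1}\cdots\Gamma_MK_M$. The density concentrates at $d=0$ for large $M$. Hence $K_Mh\to h$ uniformly for continuous $h$ vanishing at infinity, and $\Gamma_{N+1}\cdots\Gamma_Mh\to K_Nh$. Since $A_\ell=\tau_\ell K_Nh^R_\ell$, we arrive at
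\begin{equation}
\big\langle[f_{\eta_1},\dots,f_{\eta_n}]_S\big\rangle=\det[A_\ell(\eta_i)],\qquad
\langle h^S_\ell(\eta)\rangle=A_\ell(\eta).
\label{gen}
\end{equation}
The second equation follows from the same argument with Legendre polynomials kept in all slots of the bracket but one. Both equations hold for every $R$.

{\it Recovering the density:} For ${\rm Re}\,\eta\ge0$ we have $|K_N|\le C\mu^N(|\eta|+\mu)^{-N-1}$. Hence $A_\ell$ is analytic there and is $O(\eta^{-2})$. Cauchy's formula gives
\begin{equation}
A_\ell(\eta)=-\frac2\pi\int_0^\infty\frac{c\,\im A_\ell(\ii c)}{\eta^2+c^2}\,dc .
\end{equation}
By Andr\'eief's identity for the integral of a product of two determinants, the density (\ref{main}) reproduces the first of Eqs.~(\ref{gen}). The bracket in that equation is a Cauchy determinant divided by a Vandermonde determinant, and is proportional to $\Delta(\eta^2)\prod_{i,j}x_j/[1+(\eta_i^2-1)x_j]$. Its expansion about $\eta_i=1$ generates $\prod_jx_j^n$ times every symmetric polynomial in the $x_j$. It thus determines the distribution on the set where all $x_j>0$.

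That set has probability one when ${\rm rank}(R-R^T)\ge2n$. Indeed, the minors of $S-S^T$ of order $2n$ are rational in ${\cal U}$. They do not all vanish when ${\cal U}$ connects $2n$ lead channels directly to $n$ nontrivial rotation blocks of $R$, so they vanish together only on a null set. This proves Eq.~(\ref{main}) for a finite stub.

To pass to a uniform field, split $A_\ell=A^0_\ell-A^Z_\ell$ according to the two terms of $1-Z$. For $s>0$ we have $Z\le C\mu^{-2N}$ uniformly for large $L$, so $A^Z_\ell=O(\eta^{-N-1})$ uniformly. In $A^0_\ell$ the $\lambda$ integral equals $Q_\ell(\mu)$, the Green function of $\ell(\ell+1)-\cL$ with source at $\mu=1$. Therefore $[\ell(\ell+1)-\cL]A^0_\ell\propto(1+\eta)^{-N-1}$. By Eq.~(\ref{power}), $A^0_\ell$ is a linear combination of the $(1+\eta)^{-m}$ with $\ell<m\le N$. Its leading odd power $\eta^{-j}$ at infinity has $j\ge N+1$, because the homogeneous equation would require the even value $j=\ell+1$. So $\im A^0_\ell(\ii c)$ is an odd polynomial of degree less than $N$ divided by $(1+c^2)^N$.

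It follows that ${\cal P}\le C\prod_j(1+c_j^2)^{-1}$ uniformly in $L$, and dominated convergence proves Eq.~(\ref{main}) in the limit (\ref{gauss}). For $s\to\infty$ only $A^0_\ell$ survives, and we recover the CUE law ${\cal P}\propto\Delta(c^2)^2\prod_jc_j^2(1+c_j^2)^{-N}$.

We turn to the line shape. Invariance under $S\to USU^T$ makes $\langle S_{ab}S^*_{cd}\rangle$ a linear combination of $\delta_{ac}\delta_{bd}$ and $\delta_{ad}\delta_{bc}$. Unitarity and the Landauer formula then give Eq.~(\ref{G}) with
\begin{equation}
W=\langle\Tr SS^*\rangle-1=N-1-4\Big\langle\sum_jx_j\Big\rangle .
\end{equation}
Evaluating the polynomial $f_1(\xi)[1-Z_S(\xi,1)]$ at $\xi=1$ shows that $\sum_jx_j=\sum_\ell h^S_\ell(1)$. We also have $\tau_\ell=N2^{-N}\int_{-1}^1(1+\lambda)^{N-1}P_\ell\,d\lambda$. The second of Eqs.~(\ref{gen}) can therefore be summed over $\ell$:
\begin{equation}
\Big\langle\sum_jx_j\Big\rangle=N^2\int_{-1}^1\!d\lambda\int_1^\infty\!d\mu\,
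\frac{\lambda(1+\lambda)^{N-1}}{(1+\mu)^{N+1}}\,\frac{1-Z}{\mu^2-\lambda^2}.
\label{X}
\end{equation}
This is the exact WL correction for an arbitrary stub.

For a uniform field put $\lambda=2p-1$, $\mu=2q-1$, and $\Omega=(p/q)^Ne^{-s(q-p)(p+q-1)}$. Then $W(s)=N-1-Y(0)+Y(s)$, where
\begin{equation}
Y(s)=N^2\int_0^1\!dp\int_1^\infty\!dq\,\frac{\Omega}{pq}\left[\frac1{q-p}-\frac1{p+q-1}\right].
\end{equation}
Both denominators can be removed by total derivatives:
\begin{align}
\frac{\Omega}{pq(q-p)}&=(\partial_p+\partial_q)\frac{(q-1)\Omega}{q(q-p)}
+\frac{\Omega}{pq^2}-\frac{q-1}{q}\Big(\frac N{pq}-2s\Big)\Omega,\\
\frac{N\Omega}{pq(p+q-1)}&=(\partial_p-\partial_q)\frac{\Omega}{p+q-1}-\Big(\frac N{pq}+2s\Big)\Omega .
\end{align}
The differentiated functions are bounded. Their boundary terms are $J_{N+1}$ and $J_{N+1}+I_{N-1}$, respectively, and all other terms factorize. Using $(N+1)J_{N+2}=1+sJ_{N+1}-2sJ_N$, we find that $Y$ equals the right side of Eq.~(\ref{W}). In particular $Y(0)=N-1$, so $W=Y$. This proves Eq.~(\ref{W}) and shows that $W(\infty)=0$.

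The sharpness of the peak is controlled by the derivative of Eq.~(\ref{X}), which is a simple product:
\begin{equation}
-\frac{dW}{ds}=N^2(2I_N-I_{N-1})\,J_{N+1}.
\label{dW}
\end{equation}
Here $2I_N-I_{N-1}=\int_{1/2}^1(2p-1)[p^{N-1}-(1-p)^{N-1}]e^{-sp(1-p)}dp$. Both factors are Laplace transforms of positive weights, so $W$ is decreasing and convex in $s\propto B^2$. Near the top $W\simeq(N-1)[1-s/(N+1)]$, and in the tail $W\simeq N^2/s$. A Lorentzian of the same height and curvature would have the tail $(N^2-1)/s$, so the peak is not exactly Lorentzian for any $N$.

Convexity gives $1-W(s)/W(0)\le s/(N+1)$. The inequalities $p\le e^{-p(1-p)}$ and $q(q-1)\ge\ln q$ bound the two factors in Eq.~(\ref{dW}) by $1/(N-1+s)$ and $1/(N+s)$. Hence $W\le N^2/(N-1+s)$, and half height is reached at some $s\le(N^2+2N-1)/(N-1)$. For $\delta G(B)=\langle G(\infty)\rangle-\langle G(B)\rangle$ we conclude that
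\begin{equation}
1-\frac{\delta G(B)}{\delta G(0)}\le\Big(1+\frac{2N}{N^2-1}\Big)\frac{B^2}{B_{1/2}^2}
\le\frac73\,\frac{B^2}{B_{1/2}^2}.
\label{bound}
\end{equation}
A triangular peak drops by $|B|/2B_{1/2}$ and violates this bound for $0<|B|<\frac3{14}B_{1/2}$. At $0.09B_{1/2}$ it has lost $4.5\%$ of its height, while Eq.~(\ref{bound}) allows at most $1.9\%$. {\it A triangular peak like that reported in Ref.~\cite{Chang} cannot come from the chaotic ensemble, however few channels are open.}

The scope of these statements should be kept in mind. They are exact for the ensemble (\ref{model}), which assumes ideal leads and full phase coherence. They do not supply the line shape of an integrable cavity. That this ensemble describes a chaotic billiard, or the Gaussian Hamiltonians of Ref.~\cite{Pluhar}, is the usual universality assumption. We do not prove it, but we can test it. Substituting $p=e^{-u/N}$ and $q=e^{v/N}$ in Eq.~(\ref{dW}) and expanding at fixed $\zeta=s/N$ gives
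\begin{equation}
-\frac{dW}{ds}=y^2-\frac{2y^3}{N}+\frac{21y^4-64y^5+45y^6}{N^2}+\dots,\qquad y=\frac1{1+\zeta},
\end{equation}
and therefore
\begin{equation}
\frac{W}{N^2-1}=\frac1{N(1+\zeta)}-\frac1{N^2(1+\zeta)^2}
+\frac{1+2\zeta+13\zeta^2+4\zeta^3+\zeta^4}{N^3(1+\zeta)^5}+\dots
\end{equation}
The first term is the Lorentzian of Ref.~\cite{BJS}. All three terms coincide with the trajectory expansion of Heusler et al. \cite{Heusler}, who found the same terms in the integral of Ref.~\cite{Pluhar}.

Finally, Eq.~(\ref{main}) determines the fluctuations as well as the mean. Consider single-mode leads, $N=2$. The form $S=US_0U^T$ gives the transmission $T=x+(1-x)\omega^2$, with $\omega$ uniform on $[0,1]$. With $c_T^2=(1-T)/T$, its density is
\begin{equation}
{\cal P}(T)=\frac1{2\sqrt T}\int_{c_T}^\infty\frac{(1+c^2)\,{\cal P}(c)}{c\sqrt{c^2-c_T^2}}\,dc .
\end{equation}
The part $A^0_1$ yields the CUE value 1. For $A^Z_1$ we use
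\begin{equation}
(1-\eta^2)K_2(\eta,\mu)=\tfrac12\,\partial_\mu^2(\mu^2-1)^2\partial_\mu^2\,\frac{1-\mu^2}{\eta+\mu},\qquad
\int_{c_T}^\infty\frac{c\,dc}{(c^2+\mu^2)\sqrt{c^2-c_T^2}}=\frac{\pi}{2\sqrt{\mu^2+c_T^2}},
\end{equation}
where the derivatives act on everything to their right. The result is
\begin{equation}
{\cal P}(T)=1+\frac14\int_0^1\!d\lambda\int_1^\infty\!d\mu\,\frac{\lambda^2Z(\lambda,\mu)}{\mu^2-\lambda^2}\;
\partial_\mu^2(\mu^2-1)^2\partial_\mu^2\,\frac{\mu^2-1}{\sqrt{1+T(\mu^2-1)}} .
\label{PT}
\end{equation}
At $Z=1$ the $\lambda$ integral is $Q_1(\mu)$, with $Q_1''=2/(\mu^2-1)^2$, and two integrations by parts give the COE law $1/(2\sqrt T)$. With Eq.~(\ref{gauss}), Eq.~(\ref{PT}) carries this law into the flat CUE law. The width of the WL peak fixes $s/B^2$, so the conductance histogram at every field is predicted with no further parameter.

\end{document}
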